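\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\Large\bf A short duality proof of exponential decay\\ for the growth-fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lauren\c cot and Perthame showed that, for constant coefficients and a monotone distribution of fragments, solutions to the growth-fragmentation equation approach the steady state in $L^1$ at an explicit exponential rate. We give a simpler proof of their theorem, which also improves its constant. It consists of one estimate on the Lipschitz constant of test functions, and of the weak formulation written at the initial and final times. No evolution equation for an anti-derivative, no renormalisation and no differentiability of the solution are needed.
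\end{abstract}

\noindent{\bf Keywords} Growth-fragmentation equation, cell division, exponential convergence, duality.
\\[2mm]
{\bf AMS Class. No.} 35B40, 45K05, 92D25

\section{Introduction}
\label{sec:intro}

This note deals with the large time behaviour of particles which grow at unit speed and break up at a constant rate. Their renormalised size distribution solves, for $x>0$ and $t>0$,
\begin{equation}\label{eq:gf}
\left\{\begin{array}{l}
\displaystyle \p_t n(x,t)+\p_x n(x,t)+kB\,n(x,t)=B\int_0^\infty\kappa(x,y)\,n(y,t)\,dy,\\[3mm]
n(0,t)=0,\qquad n(\cdot,0)=n^0\in L^1(0,\infty),
\end{array}\right.
\end{equation}
with $B>0$ and $k>1$. The fragments of a particle of size $y$ are described by a non-negative measure $\kappa(\cdot,y)$, which we write as a density. They are no larger than their parent and, on average, there are $k$ of them and their sizes add up to $y$:
\begin{equation}\label{as:mom}
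\kappa(x,y)=0\ \text{ for } x>y,\qquad \int_0^y\kappa(x,y)\,dx=k,\qquad \int_0^y x\,\kappa(x,y)\,dx=y.
\end{equation}
We also assume that the number of fragments below a given size does not increase with the size of the parent, that is,
\begin{equation}\label{as:mon}
\beta(x,y):=-\frac{\p}{\p y}\int_0^x\kappa(z,y)\,dz\ \text{ is a non-negative measure.}
\end{equation}

This is the setting of Lauren\c cot and Perthame \cite{LP}. As they do, we take as given a steady state $N\in L^1(0,\infty)$ of \eqref{eq:gf} with unit integral (see \cite{M,BP} for its construction), and we put $\varrho:=\int_0^\infty n^0\,dx$. Exponential convergence of $n(t)$ to $\varrho N$ in $L^1$ was obtained by Perthame and Ryzhik \cite{PR} for equal mitosis, and then in \cite{LP} under \eqref{as:mom}--\eqref{as:mon}. Other methods have been developed since. Couplings and gradient bounds give contraction in the Wasserstein distance \cite{CMP,C,Mo}, and for equal mitosis a modified coupling of the last jump gives the sharp rate in $L^1$ \cite{BCGMZ}. Semigroup splittings \cite{MS} and Harris's theorem \cite{CGY} handle variable coefficients in weighted spaces, by longer arguments. For the explicit estimate of \cite{LP} in its full generality, the original proof is the simplest one that we know of.

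Our purpose is to simplify it. We write $\|\cdot\|_p$ for the norm of $L^p(0,\infty)$, and we associate with the initial condition the functions
\[
M(x):=\int_0^x\big(n^0(z)-\varrho N(z)\big)\,dz,\qquad (\beta M)(x):=\int_0^\infty\beta(x,y)\,M(y)\,dy .
\]
The semi-norm of \cite{LP} is then
\[
|||n^0|||:=\|M'+kBM-B\,\beta M\|_1+(k+1)B\,\|M\|_1 .
\]

\begin{theorem}\label{th:decay}
Assume \eqref{as:mom}, \eqref{as:mon} and $|||n^0|||<\infty$. Then, for every $t\ge0$, the solution $n$ to \eqref{eq:gf} obeys
\begin{equation}\label{eq:decay}
\|n(t)-\varrho N\|_1\le\Big(\|M'-B\,\beta M\|_1+B\,\|M\|_1\Big)\,e^{-(k-1)Bt}\le|||n^0|||\,e^{-(k-1)Bt}.
\end{equation}
\end{theorem}

The bound by the right-hand member is Theorem~1.1 of \cite{LP}. The proof given there derives a closed equation for the anti-derivative of $n(t)-\varrho N$ and computes the mass of its kernel. It then renormalises this equation to estimate the absolute value of the solution, repeats the estimate for the time derivative, and recovers $n$ from the two bounds. Here the equation is never transformed, and all the work is done on test functions. The only dynamical estimate is a termwise bound on an exponential series, and the theorem is read off from a single identity, \eqref{eq:key} below. The argument applies to weak solutions as it stands.

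The reason for the decay is nevertheless the same as in \cite{LP}, and several ideas are borrowed. The Lipschitz bound \eqref{eq:lipP} is dual to the decay of the anti-derivative in \cite{LP,PR}. It is the Wasserstein contraction of \cite{CMP,C}, and the comparison with the identity function by which we obtain it is a standard device for monotone processes, see \cite{C}. The series is that of Dyson and Phillips \cite[Theorem~III.1.10]{EN}. Finally, trading a derivative in size for a derivative in time goes back to \cite{PR}.

Section~\ref{sec:weak} specifies the notion of solution and illustrates the method on the usual kernels. Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:cr} a few by-products.

\section{Weak formulation and examples}
\label{sec:weak}

We set $\la u,\phi\ra:=\int_0^\infty u\,\phi\,dx$ and denote by $W^{1,\infty}$ the space of bounded Lipschitz functions on $[0,\infty)$. Growth and fragmentation act on test functions through
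\[
\tau_s\phi(x):=\phi(x+s),\qquad K\phi(y):=\int_0^y\phi(x)\,\kappa(x,y)\,dx .
\]
Solutions to \eqref{eq:gf} are understood in the usual weak sense: $n\in C([0,\infty);L^1(0,\infty))$ and
\begin{equation}\label{eq:weak}
\frac{d}{dt}\la n(t),\phi\ra=\la n(t),\phi'+BK\phi-kB\phi\ra\qquad\text{for all }\phi\in W^{1,\infty}.
\end{equation}
The boundary condition is encoded in the fact that $\phi(0)$ is arbitrary. The right-hand side is continuous in $t$, so the derivative is a classical one up to $t=0$. The steady state $N$ is a solution which does not depend on time.

\medskip
\noindent{\bf Mitosis.} If a cell splits in the proportions $\sigma$ and $1-\sigma$, then $k=2$ and
\[
K\phi(y)=\phi(\sigma y)+\phi((1-\sigma)y),\qquad (K\phi)'(y)=\sigma\phi'(\sigma y)+(1-\sigma)\phi'((1-\sigma)y).
\]
Equal mitosis is the case $\sigma=1/2$.

\medskip
\noindent{\bf Homogeneous fragmentation.} If $\kappa(x,y)=(2+\alpha)x^\alpha/y^{1+\alpha}$ for $x\le y$, with $\alpha>-1$, then $k=(2+\alpha)/(1+\alpha)$ and
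\[
K\phi(y)=(2+\alpha)\int_0^1\phi(\theta y)\,\theta^\alpha\,d\theta,\qquad (K\phi)'(y)=(2+\alpha)\int_0^1\phi'(\theta y)\,\theta^{1+\alpha}\,d\theta .
\]
Uniform fragmentation is the case $\alpha=0$.

\medskip
In these examples, taken from \cite{LP}, the operator $K$ multiplies constants by $k$, whereas $(K\phi)'$ is an average of values of $\phi'$. This gap between $k$ and $1$ produces the rate $(k-1)B$. It is visible only on Lipschitz test functions, while the $L^1$-norm calls for test functions that are merely bounded. But an arbitrary bounded function with compact support is already present in \eqref{eq:weak}, namely $\phi'$.

\section{Proof of Theorem~\ref{th:decay}}
\label{sec:proof}

By \eqref{eq:weak}, the function $v(t):=e^{kBt}\,(n(t)-\varrho N)$ satisfies $v(0)=M'$ and
\begin{equation}\label{eq:v}
\frac{d}{dt}\la v(t),\phi\ra=\la v(t),\phi'+BK\phi\ra\qquad\text{for all }\phi\in W^{1,\infty}.
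\end{equation}

\noindent{\em Step 1. (Lipschitz test functions)}
For a Lipschitz function $\phi$, Fubini's theorem gives
\begin{equation}\label{eq:K}
K\phi(y)=k\phi(0)+\int_0^\infty\phi'(x)\Big(k-\int_0^x\kappa(z,y)\,dz\Big)dx,
\quad\text{so}\quad (K\phi)'=\int_0^\infty\phi'(x)\,\beta(x,\cdot)\,dx
\end{equation}
as measures. Since $\beta\ge0$, and $K\id=\id$ by \eqref{as:mom}, we get $|(K\phi)'|\le\|\phi'\|_\infty\,(K\id)'=\|\phi'\|_\infty$. Thus $K$, like $\tau_s$, does not increase Lipschitz constants.

Now let $\phi\in W^{1,\infty}$. By \eqref{eq:v} and the continuity of translations in $L^1$, the map $(s,r)\mapsto\la v(s),\tau_r\phi\ra$ is of class $C^1$. Integrating its derivative along $s+r=t$ gives Duhamel's formula
\[
\la v(t),\phi\ra=\la v(0),\tau_t\phi\ra+B\int_0^t\la v(s),K\tau_{t-s}\phi\ra\,ds .
\]
We iterate it. Since $\|K\phi\|_\infty\le k\|\phi\|_\infty$, the $j$-th remainder is $O((kBt)^j/j!)$. Hence $\la v(t),\phi\ra=\la v(0),P_t\phi\ra$, where $P_t\phi$ is the uniformly convergent sum
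\[
P_t\phi:=\tau_t\phi+\sum_{j\ge1}B^j\int_{0<s_1<\dots<s_j<t}\tau_{s_1}K\tau_{s_2-s_1}\cdots K\tau_{t-s_j}\phi\;ds_1\cdots ds_j .
\]
Each integrand has Lipschitz constant at most $\|\phi'\|_\infty$, and the simplex has volume $t^j/j!$. Therefore $P_t\phi\in W^{1,\infty}$ and
\begin{equation}\label{eq:lipP}
\|(P_t\phi)'\|_\infty\le e^{Bt}\,\|\phi'\|_\infty .
\end{equation}

\medskip
\noindent{\em Step 2. (Bounded test functions)}
For $h\ge0$, the function $v(\cdot+h)$ also solves \eqref{eq:v}, so that $\la v(t+h),\phi\ra=\la v(h),P_t\phi\ra$. We differentiate both sides at $h=0$ by means of \eqref{eq:v}, with the fixed test functions $\phi$ and $P_t\phi$. As $\la v(t),K\phi\ra=\la v(0),P_tK\phi\ra$, the result is
\begin{equation}\label{eq:key}
\la v(t),\phi'\ra=\big\la M',\ (P_t\phi)'+BKP_t\phi-BP_tK\phi\big\ra .
\end{equation}
The function $M$ is integrable and vanishes at $0$ and at infinity, so the last two terms can be integrated by parts. Using \eqref{eq:K} for $(KP_t\phi)'$, we obtain
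\[
\la v(t),\phi'\ra=\big\la M'-B\,\beta M,\,(P_t\phi)'\big\ra+B\,\big\la M,\,(P_tK\phi)'\big\ra .
\]
Choose $\phi$ with $\phi'=\operatorname{sign}v(t)$ on $(0,R)$ and $\phi'=0$ on $(R,\infty)$. By Step~1, both $(P_t\phi)'$ and $(P_tK\phi)'$ are bounded by $e^{Bt}$ in absolute value. Letting $R\to\infty$, we find
\[
\|v(t)\|_1\le e^{Bt}\,\Big(\|M'-B\,\beta M\|_1+B\,\|M\|_1\Big).
\]
This is the first inequality in \eqref{eq:decay}. The second one is the triangle inequality. \hfill$\square$

\section{Concluding remarks}
\label{sec:cr}

\begin{itemize}
\item[(a)] Estimating the three terms of \eqref{eq:key} separately gives a bound in which $\beta$ does not appear:
\[
\|n(t)-\varrho N\|_1\le\Big(\|n^0-\varrho N\|_1+2B\,\|M\|_1\Big)\,e^{-(k-1)Bt}.
\]
The corresponding bound in \cite[Section~4]{LP} has $2(k+1)B$ in place of $2B$. For equal mitosis and for uniform fragmentation, the exponent is optimal \cite[Section~4]{LP}, and the $L^1$-norm of the data alone cannot control the decay \cite{BG}.

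\item[(b)] For the bound in (a), all we need from \eqref{as:mon} is its effect on Lipschitz constants. Suppose instead that $\|(K\phi)'\|_\infty\le\ell\,\|\phi'\|_\infty$ for all $\phi\in W^{1,\infty}$ and some $\ell<k$. Then \eqref{eq:lipP} holds with $e^{\ell Bt}$ and \eqref{eq:key} is unchanged, whence
\[
\|n(t)-\varrho N\|_1\le\Big(\|n^0-\varrho N\|_1+2\ell B\,\|M\|_1\Big)\,e^{-(k-\ell)Bt}.
\]

\item[(c)] We used neither the sign nor the moments of $n^0$ and $N$, nor the fact that $N$ is stationary. The estimate \eqref{eq:decay} thus holds for the difference of any two solutions whose initial difference is $M'$, with $M\in W^{1,1}(0,\infty)$ and $M(0)=0$.
\end{itemize}

\end{document}
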